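# Vanishing theorems for generalized pairs with arbitrary singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Liu and Xie proved Kawamata–Viehweg vanishing for log canonical generalized pairs, for Cartier divisors and under a log bigness hypothesis. We prove a vanishing theorem for generalized pairs with arbitrary singularities and for Weil divisors. Log bigness is replaced by a sharp bound in terms of numerical dimensions. We deduce a base-point-free theorem for non-lc generalized pairs and an $S_3$ theorem for lc generalized pairs. We also show that vanishing for the maximal non-lc ideal, which holds for ordinary pairs, fails for generalized pairs.

## 1. Introduction

We work over $\mathbb C$. A *generalized pair* (g-pair) $(X,B,\mathbf M)/U$ consists of a proper morphism $f:X\to U$ with $X$ a normal variety, an $\mathbb R$-divisor $B\ge0$, and a b-divisor $\mathbf M$ given by an $\mathbb R$-Cartier divisor on a higher model that is nef over $U$. We require $K_X+B+\mathbf M_X$ to be $\mathbb R$-Cartier.

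Let $a(E)$ denote the log discrepancy of a prime divisor $E$ over $X$. The non-lc locus $\operatorname{Nlc}$ is the union of the centres of the $E$ with $a(E)<0$. An *lc centre* is either $X$, or a subvariety not contained in $\operatorname{Nlc}$ that is the centre of some $E$ with $a(E)=0$.

### Known results

Suppose that $(X,B,\mathbf M)$ is lc, $f$ is projective, $D$ is Cartier, and $D-(K_X+B+\mathbf M_X)$ is nef and big over $U$ on every lc centre. Let $Z$ be a union of lc centres. Chen–Liu–Xie [CLX, Theorem 1.1] proved that $\mathcal O_X(D)$, $\mathcal O_Z(D)$ and $\mathcal I_Z\otimes\mathcal O_X(D)$ have no higher direct images. They assumed that $\mathbf M$ is NQC, that is, a nonnegative combination of nef Cartier b-divisors.

Chen–Han–Liu–Xie [CHLX] used foliations to remove the NQC hypothesis from the vanishing and base-point-free theorems for lc g-pairs. To my knowledge this is the strongest previous result. For general non-lc g-pairs I know only of Nadel vanishing for the multiplier ideal (see for example [HX, Theorem 2.2]).

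More is known when $\mathbf M=0$. Vanishing holds for the non-lc ideal of an arbitrary pair, by Ambro [Am03] and Fujino [Fu11, Theorem 8.1]. It holds for Weil divisors on lc pairs, by Fujino [Fu09, Theorem 2.48] and Kollár [Ko18, Corollary 33]. These results rest on Kollár-type torsion-freeness and vanishing theorems. Both become false after a nef twist (Example 6.2), so the proofs do not carry over to g-pairs.

### The main theorem

Let $(X,B,\mathbf M)/U$ be any g-pair. Let $D$ be an integral Weil divisor and $\Theta$ an $\mathbb R$-divisor such that $0\le\Theta\le B$ and $D+\Theta$ is $\mathbb R$-Cartier. If $D$ is $\mathbb Q$-Cartier one can take $\Theta=0$. Put
$$L=D+\Theta-(K_X+B+\mathbf M_X),\qquad Z_0=\operatorname{Supp}\Theta\cup\{x: D\text{ is not Cartier at }x\}.$$

For a closed set $Z$ with $\operatorname{Nlc}\subset Z\subsetneq X$, let $\mathcal J_Z(D)\subset\mathcal O_X(D)$ be the sheaf of local sections $\varphi$ satisfying
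$$\operatorname{ord}_E(\operatorname{div}\varphi+D+\Theta)+a(E)>0\quad\text{for every }E\text{ with centre in }Z. \tag{1}$$
Put $\mathcal J_X(D)=0$.

Suppose that $V$ is a variety proper over $U$ and $N$ is a divisor on $V$ that is nef over $U$. Let $F$ be the generic fibre of $V$ over its image in $U$, and put
$$\delta(V,N)=\dim F-\nu(N|_F).$$
Here $\nu$ is the numerical dimension, computed on a projective model. Thus $\delta(V,N)=0$ exactly when $N$ is big over $U$. The number $\delta$ is unchanged by generically finite pullback, and it does not increase when a nef divisor is added to $N$.

**Theorem 1.1.** *Let $\operatorname{Nlc}\subset Z\subset Z'\subset X$ be closed sets. Let $\mathcal C$ be the set of lc centres contained in $Z'$ but not in $Z\cup Z_0$. Assume that $L|_V$ is nef over $U$ for each $V\in\mathcal C$. Then*
$$R^if_*\big(\mathcal J_Z(D)/\mathcal J_{Z'}(D)\big)=0\qquad\text{for all }\ i>\max_{V\in\mathcal C}\delta(V,L).$$
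*If $\mathcal C=\emptyset$, the quotient sheaf is zero.*

On a log resolution $g:Y\to X$ to which $\mathbf M$ descends, write $K_Y+B_Y+\mathbf M_Y=g^*(K_X+B+\mathbf M_X)$. Following Fujino, the *non-lc ideal* is $\mathcal J_{NLC}=g_*\mathcal O_Y(-\lfloor B_Y\rfloor+B_Y^{=1})$.

**Corollary 1.2.** *Assume that $L$ is nef over $U$, and let $V$ range over the lc centres.*

1. *If $D$ is Cartier and $\Theta=0$, then $R^if_*(\mathcal J_{NLC}\otimes\mathcal O_X(D))=0$ for $i>\max_V\delta(V,L)$.*
2. *If the g-pair is lc, then $R^if_*\mathcal O_X(D)=0$ for $i>\max_{V\not\subset Z_0}\delta(V,L)$.*
3. *Suppose that the g-pair is lc, $D$ is Cartier, $\Theta=0$, and $Z$ is a union of lc centres. Then $R^if_*\mathcal O_Z(D)=0$ for $i>\max_{V\subset Z}\delta(V,L)$, and $R^if_*(\mathcal I_Z\otimes\mathcal O_X(D))=0$ for $i>\max_{V\not\subset Z}\delta(V,L)$.*

The vanishing theorems of [CLX] and [CHLX] quoted above are the case of (3) in which $f$ is projective and every $\delta(V,L)$ is zero. Theorem 1.1 removes four hypotheses: log canonicity, the Cartier condition, log bigness and projectivity. Its proof uses neither paper.

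We give two applications.

**Theorem 1.3.** *Let $(X,B,\mathbf M)/U$ be any g-pair with $f$ projective. Let $D$ be an $f$-nef Cartier divisor such that $aD-(K_X+B+\mathbf M_X)$ is $f$-ample for some $a>0$. Suppose that $(\mathcal O_X/\mathcal J_{NLC})\otimes\mathcal O_X(mD)$ is $f$-generated for all $m\gg0$. Then $\mathcal O_X(mD)$ is $f$-generated for all $m\gg0$.*

**Theorem 1.4.** *Let $(X,B,\mathbf M)$ be lc and let $D$ be a $\mathbb Q$-Cartier Weil divisor. If $x\in X$ is not the generic point of an lc centre, then $\operatorname{depth}_x\mathcal O_X(D)\ge\min\{3,\dim\mathcal O_{X,x}\}$.*

Section 6 shows that the bound in Theorem 1.1 is sharp, and that $\mathcal J_{NLC}$ cannot be replaced by the maximal non-lc ideal of [FST].

### Method

As in [Am03] and [CLX], we add one lc centre at a time. The main new point is that torsion-freeness survives for the first higher direct image from a resolution (Proposition 4.3). The reason is that the strata of the resolution are generically Calabi–Yau over their images.

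The use of Mori fibre spaces to handle the nef part comes from Filipazzi [Fil]. Proposition 3.4 is a cohomological counterpart of the connectedness theorems of [Bi24] and [FS].

## 2. Tools

All statements are local on $U$, so from now on $U$ is affine. Nef and ample mean over $U$ unless stated otherwise. In Sections 2 and 3, all varieties other than $U$ and $V$ are normal and projective over $U$.

A *stratum* of a reduced simple normal crossing (snc) divisor is an irreducible component of an intersection of one or more of its components. For a contraction $q:T\to W$, a vertical divisor $E$ is *very exceptional* if every prime divisor of $W$ is dominated by a prime divisor of $T$ not contained in $\operatorname{Supp}E$.

We freely use Kawamata–Viehweg vanishing and the negativity lemma [KM, Lemma 3.39]. By the latter, if $(T,\Delta,\mathbf M)$ is $\mathbb Q$-factorial and klt, then $(T,\Delta)$ is klt. We also use the following results.

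**(T1) Torsion-freeness and vanishing** ([Fu11, Theorem 6.3]; [FST, §4]). Let $T$ be smooth, $\Delta$ an snc boundary, $q:T\to W$ surjective, and $G$ an integral divisor with $G\sim_{\mathbb R}K_T+\Delta+q^*N$. Every associated point of $R^jq_*\mathcal O(G)$ is the generic point of $W$ or of the image of a stratum of $\lfloor\Delta\rfloor$. If $\lfloor\Delta\rfloor=0$, $\mu:W\to V$ is projective, and $N$ is $\mu$-nef and $\mu$-big, then $R^i\mu_*R^jq_*\mathcal O(G)=0$ for $i>0$.

**(T2) The MMP** ([BCHM]; [BZ, §4]; [Bi12, §3]; [HL, §§2–3]). Let $(T,\Delta,\mathbf M)$ be $\mathbb Q$-factorial dlt and $T\to W$ a contraction. One can run a $(K_T+\Delta+\mathbf M_T)$-MMP over $W$ with scaling of an ample divisor. It preserves $\mathbb Q$-factoriality and the dlt and klt conditions. It terminates in the following cases.

- (a) If $K_T+\Delta+\mathbf M_T$ is not pseudo-effective over $W$, it ends with a Mori fibre space, whose base is $\mathbb Q$-factorial.
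- (b) If the g-pair is klt and $T\to W$ is birational, it ends with a minimal model.
- (c) If $K_T+\Delta+\mathbf M_T\sim_{\mathbb R,W}E\ge0$ with $E$ very exceptional, it ends with a model on which $E=0$.

Moreover, an lc centre of a $\mathbb Q$-factorial dlt g-pair is normal, and repeated divisorial adjunction gives it an effective boundary.

**(T3) Toroidal models** ([AK]; [ACSS, Theorem 2.2 and Proposition 2.16]). Given a contraction and a divisor on its source, birational modifications of source and target give an equidimensional toroidal contraction $q:(T,\Phi_T)\to(W,\Phi)$. Here $T$ is $\mathbb Q$-factorial, $(W,\Phi)$ is log smooth, and $\Phi_T$ contains the exceptional divisors and the strict transform of the given divisor. The vertical part of $\Phi_T$ is $q^{-1}\Phi$. The pair $(T,\Phi_T+q^*R)$ is lc over any open set on which $R\geq0$ and $\Phi+R$ is reduced and snc.

**(T4) Ambro's canonical bundle formula** ([Am04, Theorems 0.2 and 2.7]). Let $q:T\to W$ be a contraction and $\Xi$ a $\mathbb Q$-divisor with $K_T+\Xi\sim_{\mathbb Q}q^*N$. Assume that over the generic point of $W$, the sub-pair $(T,\Xi)$ is a crepant birational pullback of a klt pair. Let $\mathbf B$ be the discriminant b-divisor: its coefficient at $Q$ is one minus the lc threshold of the pullback of $Q$ over the generic point of $Q$. Then $\rho^*N-K_{W'}-\mathbf B_{W'}$ is nef on every sufficiently high model $\rho:W'\to W$.

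**(T5) Numerically trivial abundance** ([Am05, Theorem 0.1]). A projective klt pair with $K+\Delta\equiv0$ has $K+\Delta\sim_{\mathbb R}0$. The case of real coefficients follows from the rational case by convexity.

**Lemma 2.1.** *In (T1), suppose that $\lfloor\Delta\rfloor=0$, $q$ is a contraction, $W$ is smooth, and $N$ is nef. Then $H^i(W,q_*\mathcal O(G))=0$ for $i>\delta(W,N)$.*

*Proof.* We use induction on $\delta=\delta(W,N)$. The case $\delta=0$ is (T1). If $\delta>0$, take a general very ample divisor $H$. Each of its components has invariant $\delta-1$. Since $R^1q_*\mathcal O(G)$ is torsion-free, the sequence
$$0\to q_*\mathcal O(G)\to q_*\mathcal O(G+q^*H)\to q_*\mathcal O_{q^*H}(G+q^*H)\to0$$
is exact. The middle term has no higher cohomology by (T1). By adjunction, the induction hypothesis applies to the last term. ∎

**Lemma 2.2.** *Let $p:T\to P$ be a contraction with $T$ $\mathbb Q$-factorial. Let $\mathbf M$ be nef, with $\mathbf M_T\sim_{\mathbb R}0$ on the generic fibre. Then there are a resolution $P_1\to P$ and a nef divisor $N$ on $P_1$ such that, on every sufficiently high model of $T$, $\mathbf M$ is $\mathbb R$-linearly equivalent to the pullback of $N$.*

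*Proof.* Let $\beta:T_1\to T$ be a resolution to which $\mathbf M$ descends. Then $\mathbf M_{T_1}=\beta^*\mathbf M_T-E$ with $E\ge0$. On the generic fibre $-E$ is nef, so $E$ is vertical. Hence $\mathbf M_{T_1}$ is $\mathbb R$-linearly equivalent to a vertical divisor.

By (T3), pass to an equidimensional model $q:T_2\to P_1$ with $P_1$ smooth. Then $\mathbf M_{T_2}\sim_{\mathbb R}q^*N+E'$ with $E'\ge0$ very exceptional. As $E'$ is nef over $P_1$, the negativity lemma for very exceptional divisors [Bi12, Lemma 3.3] gives $E'=0$. Finally, $N$ is nef because $q^*N$ is. ∎

The next lemma is a special case of the canonical bundle formula for g-pairs [Fil, CHLX]. We derive it from (T4), using the test divisors $R$ of [ACSS].

**Lemma 2.3.** *Let $(T,\Delta,\mathbf M)$ be $\mathbb Q$-factorial klt, and let $p:T\to P$ be a contraction with $P$ $\mathbb Q$-factorial. Suppose that $\mathbf M_T$ is $p$-ample and $K_T+\Delta+\mathbf M_T=p^*N$. Then there is a klt g-pair $(P,\Delta_P,\mathbf M')$ with $K_P+\Delta_P+\mathbf M'_P=N$ and the following property. If a prime divisor $Q\subset P$ is dominated by a component of $p^*Q$ of multiplicity $m$, then $\operatorname{mult}_Q\Delta_P\ge1-1/m$.*

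*Proof.* We may assume $\dim P>0$. We omit pullback symbols for divisors from $P$.

*Approximation.* Let $\pi:T_1\to T$ be a log resolution to which $\mathbf M$ descends, and write $K_{T_1}+\Delta_1+\mathbf M_{T_1}=N$. Choose $A$ on $P$ with $\mathbf M_T+A$ ample. Since $T$ is $\mathbb Q$-factorial, $\mathbf M_{T_1}+A-E$ is ample for some $\pi$-exceptional $\mathbb R$-divisor $E$. For $0<t\le1$, the divisor
$$(N+tA)-(K_{T_1}+\Delta_1+tE)=(1-t)\mathbf M_{T_1}+t(\mathbf M_{T_1}+A-E)$$
is ample. So there are $\mathbb Q$-divisors $\Delta_{1,n}\to\Delta_1$ and $N_n\to N$, supported in fixed divisors, such that $(T_1,\Delta_{1,n})$ is sub-klt, $\pi_*\Delta_{1,n}\ge0$, and $H_n=N_n-K_{T_1}-\Delta_{1,n}$ is ample.

Apply (T3) to $T_1\to P$ to get $q:(T_2,\Phi_T)\to(P_2,\Phi)$ such that the crepant pullbacks $\Xi$ and $\Xi_n$ of $\Delta_1$ and $\Delta_{1,n}$ are supported in $\Phi_T$. Let $\Lambda$ be the largest divisor supported in $\Phi$ with $\Xi+q^*\Lambda\le\Phi_T$. Its coefficients along $\Phi$ are positive. Define $\Lambda_n$ in the same way, and put
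$$M'=N+\Lambda-K_{P_2}-\Phi,\qquad M'_n=N_n+\Lambda_n-K_{P_2}-\Phi.$$
Then $M'_n\to M'$.

*Each $M_n'$ is nef.* Let $\gamma\subset P_2$ be a complete curve and $w\in\gamma$ a closed point. Choose $R\ge0$ such that $\Phi+R$ is reduced, is snc near $w$, and has $w$ as a stratum. Let $H\sim_{\mathbb Q}H_n$ be the pullback to $T_2$ of a general effective divisor with small coefficients. By (T3) and Bertini's theorem,
$$\big(T_2,\ \Xi_n+q^*(\Lambda_n+R)+H\big)$$
is sub-lc over a neighbourhood of $w$. It satisfies the hypotheses of (T4), and its discriminant satisfies $\mathbf B_{P_2}\ge\Phi+R$.

Take a high model $\rho:P_3\to P_2$ dominating the blow-up of $w$, and let $J$ be the nef divisor given by (T4). Put
$$R'=\rho^*M'_n-J=K_{P_3}+\mathbf B_{P_3}-\rho^*(K_{P_2}+\Phi+R).$$
Then $-R'$ is $\rho$-nef and $\rho_*R'\ge0$. By the negativity lemma, $R'\ge0$, and $\rho^{-1}(w)$ is either contained in $\operatorname{Supp}R'$ or disjoint from it. The divisor obtained by blowing up $w$ is an lc place of $(P_2,\Phi+R)$ and has coefficient at most $1$ in $\mathbf B$. It therefore does not occur in $R'$, so $\rho^{-1}(w)\cap\operatorname{Supp}R'=\emptyset$. A curve $\gamma'$ mapping onto $\gamma$ is then not contained in $\operatorname{Supp}R'$, and $\rho^*M'_n\cdot\gamma'=(J+R')\cdot\gamma'\ge0$.

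*Conclusion.* The limit $M'$ is nef. Let $\mathbf M'$ be the b-divisor it defines, and let $\Delta_P$ be the pushforward of $\Phi-\Lambda$. If $Q$ is a component of $\Phi$, then $\operatorname{mult}_Q\Lambda\le1/m$ because $\Delta\ge0$. Otherwise $m=1$ by (T3). This gives the coefficient bound, and in particular $\Delta_P\ge0$. The g-pair is klt because $\Phi-\Lambda$ is snc with coefficients less than $1$. ∎

## 3. Calabi–Yau data

Fix a variety $V$ proper over $U$, with generic point $\eta$, and an $\mathbb R$-Cartier divisor $L$ on $V$. We also write $L$ for its pullbacks. In this section, horizontal means horizontal over $V$.

**Definition 3.1.** A *CY datum* consists of a smooth variety $T$, a surjective $U$-morphism $h:T\to V$ with geometrically connected generic fibre, and a divisor $\Gamma=S+\Delta-G$, subject to the following conditions.

- (a) $S+\Delta$ is an snc boundary with integral part $S$, and $G$ is integral.
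- (b) $M=-(K_T+\Gamma)-L$ is nef. Let $\mathbf M$ be the b-divisor it defines. On any birational model $T'$ of $T$ over $V$, define $\Gamma_{T'}$ by $K_{T'}+\Gamma_{T'}+\mathbf M_{T'}+L=0$.
- (c) The horizontal part $G^h$ is effective. Every stratum of $S$ dominates $V$ and is not contained in $\operatorname{Supp}G$.
- (d) On some birational model $T'$ over $V$, the horizontal part of $\Gamma_{T'}$ is effective.

Condition (d) concerns only the generic fibre. We may therefore assume that $T'\to V$ factors through any given resolution $W\to V$ that is projective over $U$.

Let $\alpha:\tilde T\to T$ be a log resolution of $(T,S+\Delta)$. Write
$$\alpha^*(K_T+S+\Delta)=K_{\tilde T}+\tilde S+\tilde\Delta-\tilde A,\qquad\tilde G=\alpha^*G+\tilde A, \tag{2}$$
where $\tilde S$ is the part with coefficient one, $\tilde\Delta$ is the fractional part, and $\tilde A\ge0$ is integral and exceptional. Strata of $\tilde S$ map onto strata of $S$. Hence $\Gamma_{\tilde T}=\tilde S+\tilde\Delta-\tilde G$ is again a CY datum, which we call a *higher model*. We have $\alpha_*\mathcal O(\tilde G)=\mathcal O(G)$.

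On a higher model dominating $T'$, the divisor $G^h$ is exceptional over $T'$, since its components have negative coefficients in $\Gamma$. Therefore every CY datum satisfies
$$H^0(T_\eta,\mathcal O(G))=\mathbb C(V)\cdot1. \tag{3}$$

A *klt model* of the datum is a $\mathbb Q$-factorial birational model $h_1:T_1\to V$ such that $(T_1,\{\Gamma_{T_1}\},\mathbf M)$ is klt. The variety $T$ is itself a klt model, with $\lceil-\Gamma\rceil=G-S$. Since
$$\lceil-\Gamma_{T_1}\rceil=K_{T_1}+\{\Gamma_{T_1}\}+\mathbf M_{T_1}+L,$$
an MMP for this divisor over a $V$-variety turns klt models into klt models.

**Lemma 3.2.** *For every klt model, $Rh_{1*}\mathcal O(\lceil-\Gamma_{T_1}\rceil)\cong Rh_*\mathcal O_T(G-S)$.*

*Proof.* Take a higher model $\beta:\tilde T\to T_1$ and put $G_1=\lceil-\Gamma_{T_1}\rceil$. The klt condition says that $\Gamma_{\tilde T}+\beta^*G_1$ has coefficients less than $1$. So $\lceil-\Gamma_{\tilde T}\rceil\ge\lfloor\beta^*G_1\rfloor$, and both divisors push forward to $G_1$. Hence $\beta_*\mathcal O(\lceil-\Gamma_{\tilde T}\rceil)=\mathcal O(G_1)$. The higher direct images vanish by Kawamata–Viehweg. The same argument applies to $\tilde T\to T$. ∎

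**Proposition 3.3.** *Suppose $S=0$. Then every $R^jh_*\mathcal O(G)$ is torsion-free. If $L$ is nef, then $H^i(V,h_*\mathcal O(G))=0$ for $i>\delta(V,L)$.*

*Proof.* We use induction on $\dim T$. On a klt model $T_k$, write $G_k=\lceil-\Gamma_{T_k}\rceil$ and $\Delta_k=\{\Gamma_{T_k}\}$.

By (T3), there is an equidimensional toroidal model $q:T_1\to W$, with $W$ a resolution of $V$, such that $T_1$ dominates $T$ and $T'$, and $\Gamma_{T_1}$ is supported in the toroidal boundary. It is a klt model. Replace $T'$ by the normalization of the image of $T_1$ in $T'\times_VW$.

The divisor $G_1^h$ is effective and exceptional over $T'$. Write $G_1=q^*G_W+E$, where $G_W$ is the largest $\mathbb Q$-divisor for which $E\ge0$. The vertical part of $E$ is very exceptional over $W$.

Run a $G_1$-MMP over $T'$, using (T2b). By the negativity lemma over $\eta$, it contracts $E^h$. It contracts only components of $E$, so what remains of $E$ is very exceptional over $W$. Now (T2c) gives a klt model $q_2:T_2\to W$ with
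$$G_2=q_2^*G_W,\qquad K_{T_2}+\Delta_2+\mathbf M_{T_2}=q_2^*(G_W-L).$$

*Case 1: $K_{T_2}+\Delta_2$ is pseudo-effective over $W$.* On the geometric generic fibre, $K_{T_2}+\Delta_2$ and $\mathbf M_{T_2}$ are pseudo-effective with sum zero, so both are numerically trivial. By (T5), $\mathbf M_{T_2}\sim_{\mathbb R}0$ on the generic fibre.

By Lemmas 2.2 and 3.2, we may replace $T$ and $W$ by higher models so that $h$ factors as $T\xrightarrow{q}W\xrightarrow{\mu}V$ and
$$G\sim_{\mathbb R}K_T+\Delta+q^*(N+L),\qquad N\text{ nef}.$$
Since $\mu$ is birational, (T1) gives $R^i\mu_*R^jq_*\mathcal O(G)=0$ for $i>0$. Hence $R^jh_*\mathcal O(G)=\mu_*R^jq_*\mathcal O(G)$, which is torsion-free. The vanishing follows from Lemma 2.1, because $\delta(W,N+L)\le\delta(V,L)$.

*Case 2: $K_{T_2}+\Delta_2$ is not pseudo-effective over $W$.* Run a $(K_{T_2}+\Delta_2)$-MMP over $W$, ending with a Mori fibre space $p:T_3\to P$. This MMP is crepant for $(T_2,\Delta_2,\mathbf M)$, so $T_3$ is a klt model. The divisor $\mathbf M_{T_3}$ is $p$-ample.

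Let $N$ be the pullback of $G_W$ to $P$, so that $G_3=p^*N$. As $G_3-(K_{T_3}+\Delta_3)$ is $p$-ample,
$$Rp_*\mathcal O(G_3)=\mathcal O_P(\lfloor N\rfloor).$$
Lemma 2.3 gives a klt g-pair $(P,\Delta_P,\mathbf M')$ with $K_P+\Delta_P+\mathbf M'_P=N-L$. For $Q$ and $m$ as in that lemma, $m\cdot\operatorname{mult}_QN$ is an integer, because $p^*N$ is integral. Hence $\{N\}\le\Delta_P$.

Put $\Gamma_P=\Delta_P-N$. Then $\lceil-\Gamma_P\rceil=\lfloor N\rfloor$ and $\{\Gamma_P\}=\Delta_P-\{N\}\le\Delta_P$. Also $\Gamma_P=\Delta_P$ over $\eta$. So the crepant pullback of $(P,\Gamma_P,\mathbf M')$ to a sufficiently high log resolution is a CY datum with $S=0$, and $P$ is a klt model of it. By Lemma 3.2, the new datum has the same derived direct image on $V$ as the old one. Since $\dim P<\dim T$, induction applies. ∎

**Proposition 3.4.** *Let $\Sigma$ be a nonempty union of connected components of $S$. Then $h_*\mathcal O(G-\Sigma)=0$, and $R^1h_*\mathcal O(G-\Sigma)$ is torsion-free.*

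*Proof.* The first assertion follows from (3) and condition (c).

On a higher model, let $\tilde\Sigma$ be the part of $\tilde S$ lying over $\Sigma$. Then $\alpha_*\mathcal O(\tilde G-\tilde\Sigma)=\mathcal O(G-\Sigma)$. By the Leray spectral sequence, $R^1h_*\mathcal O(G-\Sigma)$ embeds in the corresponding sheaf for $\tilde T$. So we may pass to higher models. Assume that $h$ factors as $T\to T'\to W\to V$, with $W$ a resolution of $V$.

Run a $(G-S)$-MMP over $T'$, ending with a klt model $T_1$. In this proof, subscripts on $G$, $S$ and $\Delta$ denote pushforwards. By the negativity lemma, $G_1-S_1\le0$ over $\eta$, so $G_1^h=0$. We have $S_1\ne0$, since otherwise Lemma 3.2 would give $h_*\mathcal O(G-S)\neq0$. Thus $G_1-S_1$ is not pseudo-effective over $W$.

Continue the MMP over $W$ to a Mori fibre space $p:T_2\to P$. Then $T_2$ is a klt model, $\Gamma_{T_2}$ has effective horizontal part, and $p_*\mathcal O(G_2-S_2)=0$. The divisor $\mathbf M_{T_2}$ is pseudo-effective over $P$. So it is either $p$-ample or $\mathbb R$-linearly trivial over $P$.

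*Case 1: $\mathbf M_{T_2}$ is $p$-ample.* Kawamata–Viehweg vanishing on $(T_2,\Delta_2)$ gives $Rp_*\mathcal O(G_2-S_2)=0$. Hence $Rh_*\mathcal O(G-S)=0$. By (3), $H^0(S_\eta,\mathcal O(G))$ is one-dimensional, so $S$ is connected by (c). Then $\Sigma=S$ and the sheaf in question is zero.

*Case 2: $\mathbf M_{T_2}\sim_{\mathbb R,P}0$.* By Lemma 2.2, pass to a higher model $T$ dominating $T_2$, with a contraction $q:T\to P_1$ onto a resolution of $P$, such that $M\sim_{\mathbb R,P_1}0$. Now (T1) applies to $q$, both for $G-S$ and for
$$G-\Sigma=K_T+(S-\Sigma)+\Delta+M+L.$$

As $q_*\mathcal O(G-S)=0$, there is an exact sequence
$$0\to q_*\mathcal O(G)\to q_*\mathcal O_S(G)\to R^1q_*\mathcal O(G-S).$$
Its outer terms are torsion-free, so its middle term is too. Over a dense open subset of $V$, the middle term has a nonzero section equal to $1$ on $\Sigma$ and to $0$ on $S-\Sigma$. This section is supported in $q(\Sigma)$. Hence $\Sigma$ dominates $P_1$.

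On the generic fibre of $q$, the divisor $G$ is effective and exceptional over the generic fibre of $p$. Its only sections are therefore the constants, and so $q_*\mathcal O(G-\Sigma)=0$. Writing $r:P_1\to V$, we obtain
$$R^1h_*\mathcal O(G-\Sigma)=r_*R^1q_*\mathcal O(G-\Sigma).$$
By (T1) and (c), every associated point of $R^1q_*\mathcal O(G-\Sigma)$ lies over $\eta$. Its direct image on $V$ is therefore torsion-free. ∎

## 4. Proof of the main theorem

We return to the notation of Theorem 1.1. For a nonzero local section $\varphi$ of $\mathcal O_X(D)$, the $\mathbb R$-Cartier divisor $\operatorname{div}\varphi+D+\Theta$ is effective and its support contains $Z_0$. So inequality (1) is automatic when $a(E)>0$. It is also automatic when $a(E)=0$ and $E$ has centre in $Z_0$. In particular, $\mathcal J_Z(D)=\mathcal J_{Z\cup Z_0}(D)$.

Assume from now on that $\operatorname{Nlc}\cup Z_0\subset Z\ne X$. Choose a resolution $g:Y\to X$ such that:

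- $Y$ is projective over $U$ and $\mathbf M$ descends to $Y$;
- $g^{-1}(Z)$, and $g^{-1}(V)$ for each of the finitely many lc centres $V\ne X$, are divisors;
- these divisors, $\operatorname{Supp}B_Y$ and the exceptional locus have snc union.

The same $g$ works after adding lc centres other than $X$ to $Z$.

Let $S$ be the sum of the components of $B_Y^{=1}$ not contained in $g^{-1}(Z)$. By the snc condition, no stratum of $S$ lies in $g^{-1}(Z)$. So every stratum maps onto an lc centre not contained in $Z$. Put $\Delta=\{B_Y-g^*(D+\Theta)\}$ and
$$G=G_Z=\lceil g^*(D+\Theta)-B_Y\rceil+S=K_Y+S+\Delta+\mathbf M_Y+g^*L. \tag{4}$$
Then $S+\Delta$ is an snc boundary with integral part $S$.

**Lemma 4.1.** $g_*\mathcal O_Y(G)=\mathcal J_Z(D)$.

*Proof.* For a component $E$ of $g^{-1}(Z)$, inequality (1) is equivalent to $\operatorname{ord}_E(\operatorname{div}\varphi+G)\ge0$. Over $X\setminus Z$ we have $G\ge g^*D$. This proves the inclusion $\supset$.

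Conversely, suppose $\operatorname{div}\varphi+G\ge0$. Since $\Theta\le B$, we have $g_*G\le D$, so $\varphi$ is a section of $\mathcal O_X(D)$. Also
$$\operatorname{div}\varphi+g^*(D+\Theta)-B_Y\ge-(S+\Delta).$$
Thus the left side of (1) is at least the log discrepancy of $E$ for $(Y,S+\Delta)$. This is positive when $E$ has centre in $g^{-1}(Z)$. ∎

Let $V\ne X$ be minimal among the lc centres not contained in $Z$. Let $S_V$ be the sum of the components of $S$ that map into $V$. Every stratum of $S$ contained in $S_V$ maps onto $V$, and $G_{Z\cup V}=G-S_V$.

**Proposition 4.2.** *The $\mathcal O_V$-module $R^1g_*\mathcal O_{S_V}(G)$ is torsion-free. If $L|_V$ is nef, then $H^i(V,g_*\mathcal O_{S_V}(G))=0$ for $i>\delta(V,L)$.*

*Proof.* Let $\eta$ be the generic point of $V$. After replacing $D$ by a linearly equivalent divisor, we may assume $D=0$ on an affine neighbourhood $X^0\subset X\setminus Z$ of $\eta$. Write $B_Y=B_Y^+-B_Y^-$ for the positive and negative parts. Over $X^0$ we have
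$$G=\lceil B_Y^-\rceil,\qquad S+\Delta-G=B_Y. \tag{5}$$

*Step 1: base change.* Choose a finite extension $k'/\mathbb C(V)$ such that, for every stratum $C\subset S_V$ of $S$, all components of $C_\eta\otimes k'$ are geometrically irreducible. Lift the minimal polynomial of a primitive element to a monic polynomial over $\mathcal O_{X,\eta}$. This defines a finite étale local $\mathcal O_{X,\eta}$-algebra, which is a normal domain. Let $\tilde X$ be the normalization of $X$ in its fraction field.

After shrinking $X^0$, the map $\tilde X\to X$ is étale over $X^0$. There is one point over $\eta$, and its residue field is $k'$. Let $\tilde V$ be its closure.

Normalize $Y$ in $\mathbb C(\tilde X)$ and take a projective log resolution that changes nothing over $X^0$. This gives $\tau:\tilde Y\to Y$ and $\tilde g:\tilde Y\to\tilde X$. Define $\tilde S,\tilde\Delta,\tilde A,\tilde G$ by formula (2), with $\tau$ in place of $\alpha$. Under generically finite pullback, log discrepancies are multiplied by ramification indices [KM, proof of Proposition 5.20]. Hence $\tilde A\ge0$, and strata of $\tilde S$ map onto strata of $S$.

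Let $\tilde S_V$ be the part of $\tilde S$ that maps into $S_V$. Every stratum of $\tilde S$ contained in $\tilde S_V$ maps onto $\tilde V$ with geometrically connected generic fibre.

We have $\tilde\Delta=\{\tau^*\Delta\}\le\tau^*\Delta$ and $\tilde S-\tilde S_V\le\tau^*(S-S_V)$. It follows that
$$\tau^*G\ \le\ \tilde G\ \le\ K_{\tilde Y}+\tilde S_V+\tau^*(G-K_Y-S_V),$$
with equalities over $X^0$. Together with the trace map $R\tau_*\omega_{\tilde S_V}\to\omega_{S_V}$, this gives maps
$$\mathcal O_{S_V}(G)\to R\tau_*\mathcal O_{\tilde S_V}(\tilde G)\to\mathcal O_{S_V}(G).$$
The composite is multiplication by $\deg\tau$ on a dense open subset of the reduced scheme $S_V$, hence everywhere. So $R^jg_*\mathcal O_{S_V}(G)$ is a direct summand of the finite pushforward of $R^j\tilde g_*\mathcal O_{\tilde S_V}(\tilde G)$. It suffices to prove both assertions on $\tilde V$.

*Step 2: strata are CY data.* Let $C\subset\tilde S_V$ be a stratum of $\tilde S$. Let $\partial C$ be the restriction to $C$ of the components of $\tilde S$ not containing $C$. We claim that
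$$\Gamma_C=\partial C+\tilde\Delta|_C-\tilde G|_C$$
is a CY datum over $\tilde V$. Conditions (a), (b) and (c) follow from (4), (5), Step 1 and adjunction.

For (d), work over $X^0$. There $\tilde g$ is a log resolution of an lc g-pair, with crepant boundary $\tau^*B_Y$. Run the MMP for $(\tilde Y,\tau^*B_Y^+,\tau^*\mathbf M)$ over $\tilde X$. By (T2c), it contracts $\tau^*B_Y^-$ and ends with a crepant dlt model.

Every contracted curve is negative on the transform of $\tau^*B_Y^-$, and so lies in its support. Since $C\not\subset\operatorname{Supp}\tau^*B_Y^-$, the MMP is an isomorphism at the generic point of $C$. The transform $C'$ of $C$ is an lc centre of the dlt model. By adjunction (T2), $\Gamma_{C'}\ge0$. A normal compactification of $C'$ over $\tilde V$ gives (d).

*Step 3: unions of strata.* For a reduced union of strata $\Sigma\subset\tilde S_V$, put $\mathcal R^j_\Sigma=R^j\tilde g_*\mathcal O_\Sigma(\tilde G)$. We prove the following for nonempty connected $\Sigma$, by induction with respect to inclusion:

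> $\mathcal R^1_\Sigma$ is torsion-free, and the restriction $\mathcal R^0_\Sigma\to\mathcal R^0_{C_0}$ is an isomorphism for every minimal stratum $C_0\subset\Sigma$.

By (3), this statement implies that $\mathcal R^0_\Sigma$ is torsion-free of rank one and generically generated by the section $1$. We use that section to regard $\mathcal R^0_\Sigma$ as a subsheaf of $\mathbb C(\tilde V)$.

If $\Sigma$ is a minimal stratum, the statement follows from Proposition 3.3.

Suppose that $\Sigma=C$ is a stratum with $\partial C\ne\emptyset$. Let $\Sigma'$ be any connected component of $\partial C$. By Proposition 3.4, the sequence
$$0\to\mathcal R^0_C\to\mathcal R^0_{\Sigma'}\to R^1\tilde g_*\mathcal O_C(\tilde G-\Sigma')\to\mathcal R^1_C\to\mathcal R^1_{\Sigma'}$$
is exact and its middle term is torsion-free. The first map is generically surjective, so the second map is zero. Hence $\mathcal R^0_C=\mathcal R^0_{\Sigma'}$ and $\mathcal R^1_C$ is torsion-free. Every minimal stratum of $C$ lies in some $\Sigma'$, so the statement holds for $C$.

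Suppose that $\Sigma$ is reducible. Write $\Sigma=\Sigma_1\cup\Sigma_2$ with both $\Sigma_i$ connected and strictly smaller. To do so, remove a leaf from a spanning tree of the incidence graph of the components. The scheme $\Sigma_1\cap\Sigma_2$ is reduced, being locally defined by squarefree monomials. Let it have $r\ge1$ connected components.

By induction, the sheaves $\mathcal R^0$ of $\Sigma_1$, of $\Sigma_2$ and of these $r$ components all equal one subsheaf $\mathcal I\subset\mathbb C(\tilde V)$. The Mayer–Vietoris sequence is
$$0\to\mathcal R^0_\Sigma\to\mathcal I^{\oplus2}\to\mathcal I^{\oplus r}\to\mathcal R^1_\Sigma\to\mathcal R^1_{\Sigma_1}\oplus\mathcal R^1_{\Sigma_2},$$
where $\mathcal I^{\oplus2}\to\mathcal I^{\oplus r}$ sends $(u,v)$ to $(u-v,\dots,u-v)$. This map has kernel $\mathcal I$ and torsion-free cokernel $\mathcal I^{\oplus(r-1)}$. The statement follows for $\Sigma$.

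Apply the statement to the connected components of $\tilde S_V$. It shows that $\mathcal R^1_{\tilde S_V}$ is torsion-free, and that $\mathcal R^0_{\tilde S_V}$ is a direct sum of sheaves $\mathcal R^0_{C_0}$ with $C_0$ minimal. These satisfy the required vanishing by Proposition 3.3. ∎

**Proposition 4.3.** *Every associated point of $R^1g_*\mathcal O_Y(G_Z)$ is the generic point of an lc centre not contained in $Z$. For $V$ as above, restriction induces an isomorphism*
$$\mathcal J_Z(D)/\mathcal J_{Z\cup V}(D)\cong g_*\mathcal O_{S_V}(G_Z). \tag{6}$$

*Proof.* We use induction on the number of lc centres not contained in $Z$. If $X$ is the only one, then $S=0$, and $R^jg_*\mathcal O(G_Z)=0$ for $j>0$ by (4) and Kawamata–Viehweg vanishing.

Otherwise choose any $V$ as above and push forward the sequence
$$0\to\mathcal O_Y(G_{Z\cup V})\to\mathcal O_Y(G_Z)\to\mathcal O_{S_V}(G_Z)\to0.$$
By induction, $R^1g_*\mathcal O(G_{Z\cup V})$ has no nonzero subsheaf supported in $V$. So the connecting map from $g_*\mathcal O_{S_V}(G_Z)$ is zero. With Lemma 4.1, this gives (6). It also gives the exact sequence
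$$0\to R^1g_*\mathcal O(G_{Z\cup V})\to R^1g_*\mathcal O(G_Z)\to R^1g_*\mathcal O_{S_V}(G_Z).$$
Proposition 4.2 now proves the assertion on associated points. ∎

**Proof of Theorem 1.1.** The case $Z=X$ is trivial. Otherwise, add $Z_0$ to both $Z$ and $Z'$. List $\mathcal C$ as $V_1,\dots,V_r$ in order of nondecreasing dimension, and put $Z^{(j)}=Z\cup V_1\cup\dots\cup V_j$. Since (1) is automatic when $a(E)>0$, we have $\mathcal J_{Z^{(r)}}(D)=\mathcal J_{Z'}(D)$. It is therefore enough to prove
$$H^i\big(X,\mathcal J_{Z^{(j-1)}}(D)/\mathcal J_{Z^{(j)}}(D)\big)=0\qquad\text{for }i>\delta(V_j,L).$$

The centre $V_j$ is minimal among those not contained in $Z^{(j-1)}$. If $V_j\ne X$, apply (6) and Proposition 4.2. If $V_j=X$, then $S=0$ for $Z^{(j-1)}$, and the quotient is $g_*\mathcal O_Y(G)=Rg_*\mathcal O_Y(G)$. Apply Lemma 2.1 with $q=\mathrm{id}_Y$ and $N=\mathbf M_Y+g^*L$. ∎

**Proof of Corollary 1.2.** For (1), take $Z=\operatorname{Nlc}$ and $Z'=X$. A section of $\mathcal J_{NLC}$ vanishes on $\operatorname{Nlc}$, and hence on every component of $B_Y^{=1}$ lying over it. So Lemma 4.1 gives $\mathcal J_Z(D)=\mathcal J_{NLC}\otimes\mathcal O_X(D)$.

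For (2), take $Z=\emptyset$ and $Z'=X$.

In (3), condition (1) says exactly that the section vanishes on $Z$. So $\mathcal J_Z(D)=\mathcal I_Z\otimes\mathcal O_X(D)$. Apply the theorem to $\emptyset\subset Z$ and to $Z\subset X$. ∎

## 5. Applications

**Proof of Theorem 1.3.** We follow the strategy of [Fu11, §§12–13]. Write $\mathcal J_Z$ for $\mathcal J_Z(0)$ with $\Theta=0$.

*Step 1: a minimal lc centre $V$ disjoint from $Z=\operatorname{Nlc}$ is contained in every lc centre that it meets.* We have $\mathcal J_Z/\mathcal J_{Z\cup V}=\mathcal O_V$. Let $V_1$ be an lc centre with $V\not\subset V_1$. No component of $S$ over $V_1$ meets $S_V$, because all strata in $S_V$ map onto $V$. So $G_Z$ and $G_{Z\cup V_1}$ agree near $S_V$. By (6), $\mathcal J_{Z\cup V_1}\to\mathcal O_V$ is surjective. Since $\mathcal J_{Z\cup V_1}\subset\mathcal I_{V_1}$, we get $V\cap V_1=\emptyset$.

Call a g-pair $(X,B',\mathbf M)$ *admissible* if $a'D-(K_X+B'+\mathbf M_X)$ is ample for some $a'>0$.

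*Step 2: if $V$ is an lc centre of an admissible g-pair and is disjoint from its non-lc locus, then $V\not\subset\operatorname{Bs}|mD|$ for all $m\gg0$.* We use induction on $\dim V$, so we may assume that $V$ is minimal. By Theorem 1.1, for $m\ge a'$ the sheaf $\mathcal O_V(mD)$ has no higher cohomology, and its sections lift to $X$. Let $F$ be the generic fibre of $V\to f(V)$.

Suppose $D|_F\equiv0$. Apply Theorem 1.1 to the zero divisor, over a neighbourhood of the generic point of $f(V)$. It gives $H^i(F,\mathcal O_F)=0$ for $i>0$. Hence $h^0(F,mD)=\chi(F,mD)=\chi(\mathcal O_F)>0$, as required.

Suppose $D|_F\not\equiv0$. Choose an ample $\mathbb Q$-divisor $A$ such that $a'D-(K_X+B'+\mathbf M_X)-A$ is ample. Fix a general closed point $x\in F$. The volume of $(bD+A)|_F$ tends to infinity with $b$. By counting sections and Serre vanishing, for large $b$ there is $0\le\Gamma\sim_{\mathbb Q}bD+A$ with $V\not\subset\operatorname{Supp}\Gamma$ and $\operatorname{mult}_x\Gamma|_V>\dim F$. Adjunction to a stratum dominating $V$ (or to $Y$ if $V=X$) shows that $(X,B'+\Gamma,\mathbf M)$ is not lc at $x$.

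Let $c\in[0,1)$ be maximal such that $(X,B'+c\Gamma,\mathbf M)$ is lc near $V$. This g-pair is admissible. It has $V$ as an lc centre, and it has an lc centre inside $\operatorname{Supp}\Gamma$ that meets $V$. By Step 1, $V$ is no longer minimal, so induction applies.

*Step 3: conclusion.* By Corollary 1.2(1) and the hypothesis, $\operatorname{Bs}|mD|\cap\operatorname{Nlc}=\emptyset$ for $m\gg0$. Also $|mD|\ne\emptyset$ for $m\gg0$; when $\operatorname{Nlc}=\emptyset$, this follows from Step 2.

Let $s$ be a large power of a prime $p$, and suppose $\operatorname{Bs}|sD|\ne\emptyset$. Let $H$ be a sum of sufficiently many general members of $|sD|$. Then $(X,B+H,\mathbf M)$ is lc outside $\operatorname{Nlc}\cup\operatorname{Bs}|sD|$, but it is not lc at some point of $\operatorname{Bs}|sD|$. Let $c$ be the lc threshold of $H$ on $X\setminus\operatorname{Nlc}$. The admissible g-pair $(X,B+cH,\mathbf M)$ has the same non-lc locus as the original one, and it has an lc centre inside $\operatorname{Bs}|sD|$.

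By Step 2, $\operatorname{Bs}|p^kD|\subsetneq\operatorname{Bs}|sD|$ for $k\gg0$. By Noetherian induction, some $|p^kD|$ is free. Using two different primes, we conclude that $|mD|$ is free for all $m\gg0$. ∎

**Proof of Theorem 1.4.** The deduction from torsion-freeness follows Alexeev [Ale] and Kollár [Ko11]. Locally, $\mathcal O_X(D)$ is a direct summand of the structure sheaf of the index one cover of $D$. This cover is étale in codimension one. So the pulled-back g-pair is lc, and its lc centres map onto lc centres. We may therefore assume $D=0$. Since $X$ is normal, it remains to show that $H^2_x(\mathcal O_X)=0$ when $\dim\mathcal O_{X,x}\ge3$.

Take $Z=\emptyset$, so that $G\ge0$ and $g_*\mathcal O(G)=\mathcal O_X$, and localize at $x$. Proposition 4.3 gives $H^0_x(R^1g_*\mathcal O(G))=0$. Hence $H^2_x(\mathcal O_X)\to H^2_x(Rg_*\mathcal O(G))$ is injective. This map factors through $H^2_x(Rg_*\mathcal O_Y)$, which is zero by Grauert–Riemenschneider vanishing and duality. ∎

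## 6. Sharpness

**Example 6.1 (the bound is attained).** Let $N$ be an ample divisor on an abelian variety $A$ of dimension $d$. Let $X=\mathbb P_A(\mathcal O\oplus\mathcal O(N))$, with negative section $T_0$ and positive section $T_\infty$. Take $B=T_0$, $\mathbf M=0$ and $D=\Theta=0$. Then $L\sim T_\infty$ is nef and big, $\delta(T_0,L)=d$, and $H^d(X,\mathcal O_X)\ne0$.

**Example 6.2 ((T1) fails after a nef twist).** We let Serre's example of a unipotent bundle vary in a family. Let $F$ be a smooth projective variety, and let $x,y$ be coordinates on $\mathbb P^1$. Let $H$ denote the pullback of a point of $\mathbb P^1$. A class $\epsilon\in H^1(F,\mathcal O_F)\otimes H^0(\mathbb P^1,\mathcal O(1))$ defines an extension
$$0\to\mathcal O(H)\to\mathcal E\to\mathcal O\to0$$
on $F\times\mathbb P^1$. The bundle $\mathcal E$ is nef, so the tautological class $\xi$ on $T=\mathbb P(\mathcal E)$ is nef.

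Let $h:T\to\mathbb P^1$ be the projection. We have $K_T+3\xi+H\sim\xi+K_F$. Put $\mathcal F^j=R^jh_*\mathcal O(K_T+3\xi+H)$. Then there is an exact sequence
$$\mathcal F^0\to H^0(K_F)\otimes\mathcal O\xrightarrow{\ \cup\,\epsilon\ }H^1(K_F)\otimes\mathcal O(1)\to\mathcal F^1.$$

(a) Let $F$ be an elliptic curve and $\epsilon=xe$ with $e\ne0$. Then $\mathcal F^1$ contains the cokernel of $x:\mathcal O\to\mathcal O(1)$. So torsion-freeness fails on the threefold $T$. For comparison, [Qu] proves an injectivity theorem for klt g-pairs on surfaces.

(b) Let $C$ be a curve of genus two, let $e_1,e_2$ be a basis of $H^1(C,\mathcal O_C)$, and put $e=xe_1+ye_2$. By Serre duality, cup product with $e$ on $H^0(K_C)$ is the map $(x,y):\mathcal O^{\oplus2}\to\mathcal O(1)$, whose kernel is $\mathcal O(-1)$.

Take $F=C\times C$ and $\epsilon=\mathrm{pr}_1^*e+\mathrm{pr}_2^*e$. By the Künneth formula, the kernel of $\cup\,\epsilon$ is $\mathcal O(-1)\otimes\mathcal O(-1)$. Thus $\mathcal F^0$ surjects onto $\mathcal O(-2)$, and $H^1(\mathbb P^1,\mathcal F^0)\ne0$. So Kollár vanishing fails.

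**Example 6.3 (the maximal non-lc ideal).** Following [FST], put
$$\mathcal J'=g_*\mathcal O_Y\big(\lceil-B_Y+\varepsilon\operatorname{Supp}B_Y^{\ge1}\rceil\big),\qquad 0<\varepsilon\ll1.$$
This ideal contains $\mathcal J_{NLC}$ and has the same zero set. For projective ordinary pairs, $\mathcal J'\otimes\mathcal O_X(D)$ has no higher cohomology when $D$ is Cartier and $D-(K_X+B)$ is ample [FST, Theorem 7.6]. We show that this fails for g-pairs.

Take $T$ as in Example 6.2(b). The divisor $N=\xi+K_F+H$ is ample. Let $Y=\mathbb P_T(\mathcal O\oplus\mathcal O(N))$, with negative section $T_0$ and positive section $T_\infty\sim T_0+N$. The semiample divisor $T_\infty+H$ defines a birational morphism $g:Y\to X$ contracting $T_0\cong T$ onto $\mathbb P^1$.

Let $\mathbf M$ be given by the nef Cartier divisor $3\xi$ on $Y$. We have
$$K_Y+2T_0+3\xi\sim K_T-N+3\xi\sim-2H.$$
So $(X,0,\mathbf M)$ is a g-pair with $B_Y=2T_0$ and $K_X+\mathbf M_X\sim-2H$. The divisor $D=T_\infty-H$ is Cartier on $X$, and $D-(K_X+\mathbf M_X)\sim T_\infty+H$ is ample.

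Here $\mathcal J_{NLC}=g_*\mathcal O(-2T_0)$ and $\mathcal J'=g_*\mathcal O(-T_0)$. Since $R^1g_*\mathcal O(-2T_0)=0$ by Kawamata–Viehweg vanishing,
$$(\mathcal J'/\mathcal J_{NLC})\otimes\mathcal O_X(D)\cong h_*\mathcal O_T(N-H)\cong\mathcal F^0.$$
Corollary 1.2(1) now gives $H^1(X,\mathcal J'\otimes\mathcal O_X(D))\cong H^1(\mathbb P^1,\mathcal F^0)\ne0$.
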